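# Exact Tsallis ensemble for disordered systems at finite replica index

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that, for any bounded Hamiltonian and any disorder, the replica thermodynamics with index $0<n<1$ coincides at all temperatures with Tsallis thermodynamics with $q=1-n$ if and only if the reference energy does not exceed a finite threshold. For $n\ge 1/2$ the threshold is the ground-state energy. In general it lies at most of order $1/n$ bandwidths lower, and this order is optimal. A Tsallis ensemble reproducing all replica correlation functions is constructed explicitly. A sharp criterion is also found for large systems without first-order transitions, including the Sherrington–Kirkpatrick model.

## I. Introduction

Tsallis statistics [1] is built on the entropy

$$
S_q=\frac{1-\int d\mu\,p^q}{q-1},\tag{1}
$$

where $p$ is a probability density on a phase space with measure $d\mu$. If the states have energies $\varepsilon$ and the internal energy is $U_q=\int d\mu\,p^q\varepsilon$ [2], the equilibrium distribution for $0<q<1$ is

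$$
p=\frac{[1-(1-q)\beta\varepsilon]_+^{1/(1-q)}}{Z_q},\qquad x_+=\max(x,0).\tag{2}
$$

Attempts to derive this form from ordinary statistical mechanics have linked $q$ to fluctuating intensive parameters [3] and to finite heat baths [4].

Vakarin and Badiali [5] proposed quenched disorder as another source. They wrote the entropy of the replica theory with index $n$ in the form (1), with $q=1-n$, and fixed $q$ by a normalization condition expanded to second order. They concluded that a mapping exists when the thermodynamic and information entropies differ. In that construction $q$ changes with temperature, the distribution (2) is not obtained, and the normalization condition is not shown to have a solution.

The same authors later derived power laws from constrained Shannon entropy [6]. Replicas have also been related to Rényi entropies of glassy states [7]. For a system without disorder, Gibbs and Tsallis partition functions are connected by the integral transforms of Hilhorst and Tsallis, Prato, and Lenzi [8], and inversion formulas for $Z_q$ are known [9]. These relations are linear. The replica partition function is a nonlinear average, and we know of no earlier proof that it has a Tsallis representation with a nonnegative density of states.

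In this paper we give that proof, with $q$ fixed and no expansion in $q-1$. The ensemble is constructed in Sec. III. Necessary and sufficient conditions follow in Sec. IV for finite systems and in Sec. V for large ones. In Sec. VI we return to the normalization problem of Ref. [5], show that its criterion can fail, and solve it in the large-size limit at the scale $q-1\sim1/N$.

## II. Replica approach and Tsallis statistics

Let the disorder $\sigma$ have distribution $P(\sigma)$, and denote its average by an overbar. The fast variables $s$ have a finite phase volume $K=\int(ds)$ and a Hamiltonian $H(\sigma,s)$. As in Ref. [5], energies are counted from a reference $H_R$:

$$
Z(\sigma)=\int(ds)\,e^{-\beta[H(\sigma,s)-H_R]},\qquad U(\sigma)=D\ln Z(\sigma),\qquad D=-\frac{d}{d\beta}.
$$

The replica free energy, energy and entropy are [5]

$$
F_n=-\frac{\overline{Z^n}-1}{n\beta},\qquad U_n=\overline{Z^nU},\qquad S_n=\beta(U_n-F_n).\tag{3}
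$$

The corresponding ensemble is that of partial annealing [10]:

$$
p_n(\sigma,s)=\frac{P(\sigma)\,Z^{n-1}\,e^{-\beta(H-H_R)}}{\overline{Z^n}}.\tag{4}
$$

Unless stated otherwise, $0<n<1$, and we put

$$
q=1-n,\qquad m=\frac1n,\qquad k=\lceil m\rceil+1,\qquad W(\beta)=\big(\overline{Z^n}\big)^{1/n}.
$$

With $\ln_qx=(x^n-1)/n$, Eq. (3) reads $\beta F_n=-\ln_qW$ and $U_n=D\ln_qW$.

On the Tsallis side, Hölder's inequality gives, for any normalized $p$,

$$
S_q-\beta U_q=\frac{\int d\mu\,p^q(1-n\beta\varepsilon)-1}{n}\le\ln_qZ_q ,
$$

with equality for (2). Hence $F_q=U_q-S_q/\beta$ satisfies $\beta F_q=-\ln_qZ_q$, and differentiation of $Z_q$ gives $U_q=D\ln_qZ_q$. All three potentials therefore agree with (3) on a temperature interval exactly when $W=Z_q$ there.

We say that the system *maps on the Tsallis theory* for $\beta\in J$ if there is a finite positive measure $\rho$ on the real line, independent of $\beta$, such that

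$$
W(\beta)=\int\rho(d\varepsilon)\,(1-n\beta\varepsilon)_+^m,\qquad\beta\in J.\tag{5}
$$

Since $1-n\lambda\beta\varepsilon\le\lambda(1-n\beta\varepsilon)$ for $\lambda\ge1$, a necessary condition is

$$
W(\lambda\beta)\le\lambda^mW(\beta),\qquad \beta,\lambda\beta\in J.\tag{6}
$$

A sufficient condition comes from Williamson's representation of multiply monotone functions [11], which we derive in the form needed. Suppose $f\in C^k[0,\infty)$ decays exponentially together with its first $k$ derivatives. Integration by parts gives

$$
f(\beta)=\frac1{\Gamma(k)}\int_\beta^\infty(t-\beta)^{k-1}D^kf(t)\,dt .
$$

For $\alpha>0$ we have the beta integral

$$
\frac{(t-\beta)_+^{m+\alpha}}{\Gamma(m+\alpha+1)}=\int_0^t\frac{(t-\tau)^{\alpha-1}}{\Gamma(\alpha)}\,\frac{(\tau-\beta)_+^m}{\Gamma(m+1)}\,d\tau .\tag{7}
$$

Taking $\alpha=k-m-1$, we obtain

$$
f(\beta)=\int_0^\infty\frac{\tau^mg(\tau)\,d\tau}{\Gamma(m+1)}\,(1-n\beta\varepsilon)_+^m,\qquad\varepsilon=\frac1{n\tau},\tag{8}
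$$

$$
g(\tau)=\frac1{\Gamma(\alpha)}\int_\tau^\infty(t-\tau)^{\alpha-1}D^kf(t)\,dt ,\tag{9}
$$

with $g=D^kf$ when $\alpha=0$. Thus *$f$ is a Tsallis partition function whenever $D^kf\ge0$*. The total mass of the measure is $f(0)$.

## III. Exact mapping on the Tsallis theory

In this section and the next, $H$ is bounded, with essential infimum $E_0$ and essential supremum $E_0+B$, where $B>0$. No assumption is made on $P$. Define

$$
z_\sigma(\beta)=\int(ds)\,e^{-\beta(H-E_0)},\qquad w=\big(\overline{z_\sigma^{\,n}}\big)^{1/n}.
$$

We apply (8) to each microstate separately. By (4), $Wp_n=P(\sigma)f_{\sigma s}$, where

$$
f_{\sigma s}(\beta)=e^{-c\beta+L(\beta)},\qquad c=H(\sigma,s)-H_R,\qquad L=(1-n)(\ln w-\ln z_\sigma).\tag{10}
$$

We show that $D^kf_{\sigma s}>0$ if $c\ge2kB$.

Let $\beta=x+iy$ with $0<y<\pi/B$. The integrand of $z_\sigma$ has its argument in $[-By,0]$. This sector is convex and has opening less than $\pi$, so $z_\sigma$ is nonzero and lies in it. Then $z_\sigma^n$ and its disorder average are nonzero and have arguments in $[-nBy,0]$. Hence $\operatorname{Im}\ln z_\sigma$ and $\operatorname{Im}\ln w$ both lie in $[-By,0]$. By reflection, $L$ is analytic in the strip $|y|<\pi/B$ and satisfies

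$$
|\operatorname{Im}L|\le B|y| .
$$

The Taylor coefficients $L_j$ at a real point $\beta$ are real. For $R<\pi/B$ and $j\ge1$,

$$
|L_j|R^j=\left|\frac1\pi\int_0^{2\pi}\operatorname{Im}L(\beta+Re^{i\theta})\sin j\theta\,d\theta\right|
\le\frac{BR}{\pi}\int_0^{2\pi}|\sin\theta\,\sin j\theta|\,d\theta\le BR .
$$

Therefore $|L_j|\le B(B/\pi)^{j-1}$, uniformly in $\beta$ and $\sigma$. For $r=k/c\le1/(2B)$ this gives

$$
\sum_{j\ge1}|L_j|r^j\le\frac{Br}{1-Br/\pi}\le\frac{\pi}{2\pi-1}<\ln2 .
$$

Write $e^{L(\beta+\zeta)-L(\beta)}=\sum_ja_j\zeta^j$. The last bound implies $\sum_{j\ge1}|a_j|r^j<1$. Leibniz's rule now yields

$$
\frac{D^kf_{\sigma s}}{c^kf_{\sigma s}}=\sum_{j=0}^k\frac{k!}{(k-j)!}\,\frac{(-1)^ja_j}{c^j}\ \ge\ 1-\sum_{j\ge1}|a_j|r^j>0 .\tag{11}
$$

Also $|L'|\le B<c$ and every derivative of $L$ is bounded, so the decay required in (8) holds.

Let $g_{\sigma s}\ge0$ be given by (9) with $f=f_{\sigma s}$. On the states $(\sigma,s,\tau)$, $\tau>0$, define the temperature-independent measure and energy

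$$
d\mu=P(\sigma)(d\sigma)(ds)\,\frac{\tau^mg_{\sigma s}(\tau)\,d\tau}{\Gamma(m+1)},\qquad\varepsilon=\frac1{n\tau}.\tag{12}
$$

Integrating the Tsallis weight over $\tau$ gives $Wp_n$, by (8). Integrating also over $\sigma$ and $s$ gives $Z_q=W$. We have proved the following.

**Theorem 1.** *Let $0<n<1$ and $H_R\le E_0-2(\lceil1/n\rceil+1)B$. For every $\beta>0$, the Tsallis ensemble (2) on the phase space (12), with $q=1-n$, satisfies*

$$
F_q=F_n,\qquad U_q=U_n,\qquad S_q=S_n .
$$

*Its marginal on $(\sigma,s)$ is the replica ensemble (4).*

In particular, all correlation functions of the disorder and the fast variables are reproduced. Since (4) does not depend on $H_R$, the condition on $H_R$ places no restriction on the ensemble represented.

Without disorder $L=0$ and $g=c^{m+1}e^{-c\tau}$, which is the gamma integral familiar from Ref. [8]. With disorder, the essential step is the positivity (11).

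## IV. Threshold for the reference energy

We now determine when (5) holds for all $\beta>0$.

**Existence of a threshold.** If $H_R>E_0$, then $W$ grows exponentially, contradicting (6). So $H_R\le E_0$ and $W\le K$. Boundedness of $W$ forbids negative energies in (5), and the limit $\beta\to0$ shows that $\rho$ has mass $K$.

Lowering $H_R$ by $\delta>0$ multiplies $W$ by $e^{-\delta\beta}$. This preserves the form (5). Indeed,

$$
e^{-\delta\beta}(\tau-\beta)_+^m=e^{-\delta\tau}\sum_{j\ge0}\frac{\delta^j}{j!}(\tau-\beta)_+^{m+j},
$$

and each term is a positive mixture of Tsallis weights by (7). An atom at $\varepsilon=0$ is handled by applying (8) to $e^{-\delta\beta}$.

The set of admissible $H_R$ is also closed. Measures of mass $K$ on the compact interval $[0,\infty]$ have weakly convergent subsequences. For $\beta>0$ the kernel in (5) is continuous on that interval and vanishes at infinity, so (5) passes to the limit. Together with Theorem 1, this shows that the admissible set is a half-line $H_R\le H_*(n)$.

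Finally, $T^mW(1/T)=\int\rho(d\varepsilon)(T-n\varepsilon)_+^m$ has the Laplace transform

$$
\Gamma(m+1)\,\lambda^{-m-1}\int\rho(d\varepsilon)\,e^{-n\lambda\varepsilon}.
$$

Hence $\rho$ is unique.

**The range $1/2\le n<1$.** Here $k=3$. Take $H_R<E_0$, and let $U,V,C$ be the first three thermal cumulants of $H-H_R>0$ in a given sample. Let $\langle\cdot\rangle$ be the average over $\sigma$ with weight $PZ^n/\overline{Z^n}$, and let $u_1,u_2,u_3$ be the cumulants of $U$ under this average. Using $DU=V$, $DV=C$ and $D\langle A\rangle=\langle DA\rangle+n\operatorname{Cov}(A,U)$, we find

$$
\frac{D^3W}{W}=\langle C+3nUV\rangle+3(1-n)u_1\langle V\rangle+n^2u_3+3nu_1u_2+u_1^3 .
$$

The third cumulant of a nonnegative variable is at least minus its mean times its variance. Thus $C\ge-UV$ and $u_3\ge-u_1u_2$, which gives $D^3W>0$. By (8) every $H_R<E_0$ is admissible, so $H_*=E_0$.

This equality does not extend to $n=1/3$. Consider two samples with three states each,

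$$
z_1=3,\qquad z_2=1+2e^{-\beta},\tag{13}
$$

with probabilities $1-\eta$ and $\eta$. At $\beta=\ln2$ one has $D^4z_2^{1/3}=-2^{1/3}/162$. For $H_R=E_0=0$ and small $\eta$ it follows that $D^4W<0$ there. But (5) with $m=3$ requires $D^4W\ge0$.

**Small $n$.** The threshold is now governed by the complex-temperature (Fisher) zeros. Suppose that there are finitely many samples and a point $\beta_0$ with $\operatorname{Re}\beta_0>0$ at which

$$
\nu=\sum_\sigma P(\sigma)\operatorname{ord}_{\beta_0}z_\sigma\quad\text{is not an integer}.\tag{14}
$$

Here $\operatorname{ord}$ is the multiplicity of the zero. For example, (13) with $\eta=1/2$ has $\beta_0=\ln2+i\pi$ and $\nu=1/2$. The idea is that (5) forces $W$ to be close to a polynomial, whereas (14) makes it multivalued.

Assume that $W=e^{-c\beta}w$ satisfies (5), where now $c=E_0-H_R\ge0$. Choose real $b$ and $R$ with $|\beta_0-b|<R<b$. Let $Q(\zeta)=\sum_{j\le M}t_j(b-\zeta)^j$ be the Taylor polynomial of $W$ at $b$, of degree $M=\lceil m\rceil-1$. By (5),

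$$
t_j=\binom mj\int\rho(d\varepsilon)\,(n\varepsilon)^j(1-nb\varepsilon)_+^{m-j}\ge0 .
$$

Since $M<m$, the Lagrange remainder of order $M+1$ of $(x+y)^m$ is nonnegative for $x>0$ and $y\ge0$. Hence $\sum_jt_jR^j\le W(b-R)\le K$, so

$$
|Q(\zeta)|\le K\qquad\text{for }|\zeta-b|\le R .
$$

Inside this disc take a loop based at $b$ that winds once around $\beta_0$ and around no other zero of any $z_\sigma$. Cover it by a finite chain of discs of radius $r$, with successive centers at most $r$ apart and with the first and last centered at $b$. Choose $r$ so that the concentric closed discs of radius $3r$ contain no zeros and stay inside $|\zeta-b|<R$.

Continue each $\ln z_\sigma$ along the chain. For small $n$ the average of $e^{n\ln z_\sigma}$ is close to one, so $w$ continues as well. As $n\to0$ it converges uniformly to $\exp\overline{\ln z_\sigma}$. Because $|e^{-c\zeta}|\le1$, the continued $W-Q$ is bounded on all the discs of radius $3r$ by a constant independent of $c$ and of small $n$.

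On the first disc of radius $r$, Cauchy's estimate gives $|W-Q|\le\mathrm{const}\cdot3^{-M}$. Apply Hadamard's three-circle theorem with radii $r,2r,3r$ to each disc in turn. For the branch $\widetilde W$ reached at the end of the loop, this yields

$$
|\widetilde W(b)-Q(b)|\le\mathrm{const}\cdot3^{-\theta M},
$$

where $\theta>0$ depends only on the chain. But $Q(b)=W(b)$, so the left side equals $e^{-cb}|\widetilde w(b)-w(b)|$. As $n\to0$,

$$
|\widetilde w(b)-w(b)|\to e^{\overline{\ln z_\sigma(b)}}\,|e^{2\pi i\nu}-1|>0 .
$$

Therefore $cb\ge\theta M\ln3-\mathrm{const}$. We collect the results of this section.

**Theorem 2.** *For a bounded Hamiltonian and $0<n<1$, the system maps on the Tsallis theory for all $\beta>0$ if and only if $H_R\le H_*(n)$, and the density of states is then unique. The threshold has the following properties.*

1. *For every system, $0\le E_0-H_*(n)\le2(\lceil1/n\rceil+1)B$.*
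2. *For every system, $H_*(n)=E_0$ if $n\ge1/2$. This can fail at $n=1/3$.*
3. *For finitely many samples satisfying (14), there is $\gamma>0$ such that $E_0-H_*(n)\ge\gamma/n$ for all small $n$.*

Thus the order $B/n$ in Theorem 1 cannot be improved in general.

## V. Thermodynamic limit

For large systems the threshold can be located sharply at every $n$, and $H$ need not be bounded. Consider systems of size $N$ with $H_R=Nh$. Let $Z_0$ denote $Z$ at $H_R=0$, and put

$$
\varphi_N(\beta)=\frac1{nN}\ln\overline{Z_0^n},\qquad e_N=-\varphi_N' .
$$

Assume that $\varphi_N$ is finite and converges to a differentiable function $\varphi$ on an open interval containing $J=[\beta_1,\beta_2]$, where $0<\beta_1<\beta_2$. This excludes first-order transitions but allows continuous ones.

Each $\varphi_N$ is convex by Hölder's inequality. It is also smooth: by Jensen's inequality, $Z_0^n$ times any thermal moment of $|H|$ is at most a constant times $Z_0(\beta+\lambda)^n+Z_0(\beta-\lambda)^n$. Convexity implies that $e_N$ converges locally uniformly to the continuous nonincreasing function $e=-\varphi'$. Note that $D\ln W=N(e_N-h)$.

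If $h>e(\beta_2)$, then $W$ increases by a factor exponential in $N$ over a fixed subinterval of $J$. This contradicts (6).

Now let $h<e(\beta_2)$. Choose $\eta>0$ and a compact neighborhood $J'\subset(0,\infty)$ of $J$ on which $e_N-h\ge\eta$ for large $N$. Put $X=H/N-e_N(\beta)$, and let $G_\sigma$ be the Gibbs measure of a sample. For small $\lambda>0$, Markov's inequality gives

$$
G_\sigma(\pm X>x)\le e^{-\lambda N[x\pm e_N(\beta)]}\,\frac{Z_0(\beta\mp\lambda)}{Z_0(\beta)} .
$$

A probability is at most its $n$th power. Raising the bound to the power $n$ and averaging with the weight $PZ^n/\overline{Z^n}$, we obtain

$$
p_n(|X|>x)\le2e^{-n\lambda N(x-\omega)},\qquad
\omega=\sup_{\beta\in J',\ |\beta'-\beta|\le\lambda}|e_N(\beta')-e_N(\beta)| .\tag{15}
$$

We can make $\omega$ arbitrarily small by taking $\lambda$ small and then $N$ large. Hence every absolute moment of $X$ under $p_n$ tends to zero, uniformly on $J'$.

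The quantity $D^jZ^n/(N^jZ^n)$ is a fixed polynomial in the thermal moments of $e_N-h+X$. It equals $[n(e_N-h)]^j$ plus bounded multiples of products of thermal moments of $X$. A product of total degree $i$ is bounded by the thermal average of $|X|^i$. Averaging over the disorder therefore gives

$$
\frac{D^j\overline{Z^n}}{N^j\,\overline{Z^n}}=[n(e_N-h)]^j+o(1).
$$

Passing from moments to cumulants, we find, uniformly on $J'$,

$$
D^j\ln W=o(N^j),\qquad2\le j\le k .\tag{16}
$$

To use (8) we extend $W$ beyond $J$. Take a smooth $\chi$ with $0\le\chi\le1$, equal to one on $J$ and supported in $J'$. Define $f$ by

$$
f(\beta_1)=W(\beta_1),\qquad D\ln f=\chi\,D\ln W+(1-\chi)\eta N .
$$

Then $f=W$ on $J$, and $f$ is a decaying exponential beyond $J'$. On the whole half-line $\eta N\le D\ln f\le\mathrm{const}\cdot N$, and $\ln f$ obeys (16). Consequently

$$
\frac{D^kf}{f}=(D\ln f)^k+o(N^k)>0
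$$

for large $N$, and (8) applies.

**Theorem 3.** *Let $0<n<1$, and let $\varphi_N$ converge to a differentiable function near $[\beta_1,\beta_2]$. If $h<e(\beta_2)$, every sufficiently large system maps on the Tsallis theory on $[\beta_1,\beta_2]$. If $h>e(\beta_2)$, no sufficiently large system does.*

The identity (5) is exact at finite $N$. Apart from the borderline case, the criterion is that the excess energy $U_n$ be positive throughout the interval.

**All temperatures.** Suppose that $|H|\le CN$, that each sample has at most $e^{CN}$ states, and that $P(\sigma)\ge e^{-CN}$. Suppose also that $E_0/N\to e_0$ and that $\varphi$ exists and is differentiable on an open interval containing $[0,\infty)$. Then $|\varphi_N+\beta E_0/N|\le C/n$ for $\beta\ge0$, and convexity gives

$$
0\le e_N(\beta)-E_0/N\le\frac{2C}{n\beta}.
$$

So $e_N$ converges uniformly on the half-line, and its limit is uniformly continuous. Equations (15) and (16) then hold with $J'=[0,\infty)$. For $h<e_0$ we get $D^kW>0$ everywhere, with no need for $\chi$. Hence

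$$
H_*(n)=E_0-o(N).\tag{17}
$$

**Sherrington–Kirkpatrick model.** Take $H=-(2N)^{-1/2}\sum_{i,j}\sigma_{ij}s_is_j$, with $s_i=\pm1$ and independent standard Gaussian $\sigma_{ij}$. We use two known facts.

- For $0<n<1$, the limit $\varphi(\beta)$ exists. It is the infimum of the Parisi functional over probability measures $\zeta$ on $[0,1]$ with $\zeta(\{0\})\ge n$ (Ref. [12]; Theorem 2.1 of Ref. [13]).
- The Parisi functional is Lipschitz in $\zeta$. For discrete $\zeta$, its second $\beta$-derivative is bounded on bounded intervals, uniformly in $\zeta$ [14].

The infimum can thus be restricted to discrete measures, and $\varphi(\beta)-C'\beta^2$ is locally concave for a suitable $C'$. Since $\varphi$ is also convex, it is differentiable. This is the argument of Ref. [14], applied to the constrained infimum. Theorem 3 therefore holds for this model for every $0<n<1$ and every $[\beta_1,\beta_2]$, including intervals that extend into the spin-glass phase.

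## VI. Incomplete information

The construction of Ref. [5] works on the space of $\sigma$ alone. It writes $S_n$ in the form (1) with

$$
\Pi(\sigma)=P(\sigma)\,[P(\sigma)Z(\sigma)]^{n/q}\,[1+n\beta U(\sigma)]^{1/q}.\tag{18}
$$

Let $\Delta S=\overline{\ln(PZ)+\beta U}$ be the thermodynamic entropy minus the information entropy. Imposing $\int(d\sigma)\Pi=1$ to second order in $n$ gives

$$
q-1=\frac{\Delta S}{\Delta S+\Sigma},\qquad\Sigma=\tfrac12\,\overline{[\ln(PZ)+\beta U]^2-\beta^2U^2}.\tag{19}
$$

For incomplete information, $\int(d\sigma)\Pi=\Lambda$, the linear approximation gives $q-1=(1-\Lambda)/\Delta S$.

The condition $\Delta S\ne0$ does not guarantee a solution. Suppose that $PZ>1$ and $U\ge0$ for all $\sigma$, so that $\Delta S>0$. Then (18) gives $\Pi>P$ everywhere for $0<q<1$, and $\Pi<P$ everywhere for $q>1$ where it is defined. *No $q>0$ other than $q=1$ normalizes $\Pi$.* The same conclusion holds if $PZ<1$ and $U\le0$ for all $\sigma$.

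The first case occurs for (13) with $\eta=1/2$, $H_R=0$ and $\beta<\ln2$. Theorem 2 nevertheless maps this system for every $1/2\le n<1$. The second case occurs for the symmetric $\pm1$ spin glass on a periodic $d$-dimensional cubic lattice, with $H_R=0$ and $\beta<(1-1/d)\ln2$. There $U\le0$ and $PZ\le2^{N-dN}e^{\beta dN}<1$.

For large systems the expansion can be replaced by a closed formula. Assume that $N^{-1}\ln(PZ)$ and $\beta U/N$ are uniformly bounded and converge in probability to nonzero constants $a$ and $u$. Put $n=x/N$, and replace a negative bracket in (18) by zero, as in (2). Bounded convergence gives

$$
\int(d\sigma)\,\Pi\to e^{ax}(1+ux)_+ ,
$$

uniformly for bounded $x$. For $\Lambda>0$, every limit of a bounded sequence of solutions therefore solves $e^{ax}(1+ux)=\Lambda$. Conversely, each simple root is such a limit, by the intermediate value theorem. With $\kappa=a/u$ we obtain

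$$
q-1=\frac1N\left[\frac1u-\frac{\operatorname{Lam}(\Lambda\kappa e^{\kappa})}{a}\right]+o\!\left(\frac1N\right),\tag{20}
$$

where $\operatorname{Lam}$ is a real branch of the Lambert function, the inverse of $ye^y$.

For $\kappa>0$ the limiting equation has exactly one root. For $\kappa<0$ it has two roots if $\Lambda<e^{|\kappa|-1}/|\kappa|$, and none if $\Lambda$ exceeds this value. At $\Lambda=1$, a nonzero root exists if and only if $a+u\neq0$ and $au<0$. The first condition is that of Ref. [5], since $\Delta S/N\to a+u$. The second is an additional requirement.

Equation (19) agrees with (20) only to first order in $(a+u)/u$, because the true expansion parameter is $nN$ rather than $n$. The linear formula for incomplete information is the tangent at $\Lambda=1$ to the branch through $q=1$.

## VII. Conclusion

The correspondence $q=1-n$ suggested in Ref. [5] can be realized as an exact equivalence of ensembles. It holds for every $0<n<1$, with one temperature-independent density of states, and it includes the power-law distribution as well as the entropy. Its existence is decided by the reference energy, with no condition on the difference of the two entropies. The threshold is the ground-state energy for $n\ge1/2$. For large bounded systems without first-order transitions it is the ground-state energy to leading order at every $n$.

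The Tsallis energy $\varepsilon$ belongs to an enlarged phase space, whose measure depends on $n$ and on the disorder. The result does not say that $H$ itself has a power-law weight. Since the representation exists for every such $n$, it also does not select a value of $q$, which remains fixed by the degree of annealing. The exact threshold of a small system for $n<1/2$, the borderline $h=e(\beta_2)$, and the sharp criterion at a first-order transition are left open.
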